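\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\L}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\inv}{^{-1}}

\begin{document}

\title[Homotopy groups of $K$-contact toric manifolds]
{Homotopy groups of $K$-contact toric manifolds without the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Lerman's formulas for $\pi_1$ and $\pi_2$ of a
contact toric manifold of Reeb type. Both are read off from the homotopy
sequence of a single pair.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a direct proof of the following theorem of Lerman
\cite[Theorem~1.1]{L}. The definitions come after the statement.

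\begin{theorem}\label{thm1}
Let $G$ be a torus of dimension $n\geq 2$ and let $(B,\xi=\ker\alpha)$ be a
compact connected contact toric $G$-manifold of Reeb type. Let
$\mu_1,\ldots,\mu_N\in\Z_G$ be the primitive inward normals to the facets of
its moment cone $C$, and let $\L\subset\Z_G$ be their integral span. There is
an exact sequence
\begin{equation}\label{eq-main}
0\to\pi_2(B)\to\Z^N\xrightarrow{\ \varpi\ }\Z_G\to\pi_1(B)\to 1,
\qquad \varpi(a_1,\ldots,a_N)=\sum a_j\mu_j .
\end{equation}
Consequently $\pi_1(B)\cong\Z_G/\L$ is finite abelian, and
$\pi_2(B)\cong\ker\varpi$ is free abelian of rank $N-n$.
\end{theorem}

Here $\fg$ is the Lie algebra of $G$ and $\Z_G=\ker(\exp:\fg\to G)$. A
{\bf contact toric $G$-manifold} is a contact manifold $(B,\ker\alpha)$ of
dimension $2n-1$ on which $G$ acts effectively by contactomorphisms. We take
$\alpha$ to be invariant, as we may after averaging. The {\bf moment map}
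$\Psi_\alpha:B\to\fg^*$ and the {\bf moment cone} $C$ are given by
$$
\langle\Psi_\alpha,X\rangle=\alpha(X_B),\qquad
C=\{t\Psi_\alpha(b)\mid t\geq 0,\ b\in B\}.
$$
The manifold is of {\bf Reeb type} if $\langle\Psi_\alpha,X_0\rangle>0$
everywhere for some $X_0\in\fg$. In that case $C$ is a rational polyhedral cone
which is {\bf strictly convex}, meaning that it contains no line \cite{BG};
this is part of the setting of the theorem in \cite{L}. Compactness,
connectedness and the bound $n\geq2$ are not displayed in the statement there,
but they are assumed in its proof. (For $n=1$ the manifold is a circle and the
formula for $\pi_1$ fails.)

The proof below is related to earlier work as follows.\\[5pt]
\noindent
1. Lerman first uses the classification of contact toric manifolds \cite{CTM}
to replace $B\times\R$ by a symplectic quotient of
$\C^N\smallsetminus\{0\}$. He then compares symplectic and GIT quotients to
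show that the level set being divided is $2$-connected. The later refinements
in \cite{Li} and \cite{AMM}, which show that $\pi_1(B)$ is cyclic, start from
his theorem.\\[5pt]
\noindent
2. The GIT step can be traded for the $2$-connectedness of moment-angle
manifolds \cite{BP} or, as far as $\pi_1$ is concerned, for the computation of
the fundamental group of a toric variety from its open orbit \cite[\S3.2]{F}.
Either way one must first identify $B$ globally with a model. We construct no
model and work on $B\times\R$ itself. From symplectic geometry we need only the
normal form near an orbit and the connectedness of moment map fibers. These are
the facts with which a Delzant-type classification begins; neither its
existence half nor its uniqueness half is used.\\[5pt]
\noindent
3. For a compact symplectic toric manifold, which is simply connected, it is
well known that $\pi_2$ relative to a free orbit agrees with $H_2$ and has a
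basis of discs indexed by the facets. See \cite{CO}, \cite{CP}, and \cite{Br},
where the absolute $\pi_2$ is read off as the kernel of the boundary map. The
sequence (\ref{eq-main}) is modeled on this picture. To obtain it without a
quotient construction and without simple connectivity, we use the classical
observation that loops coming from a group action act trivially on homotopy
groups (cf.\ \cite{Go}). The individual tools are thus all known. The
contribution of this note is that together they suffice.\\

\noindent
The argument has three steps.\\

1) In $B\times\R$, discard the points lying over two or more facets of $C$.
They have codimension $4$, so the remaining manifold $Y$ has the same $\pi_1$
and $\pi_2$ as $B$.\\

2) The part $U\subset Y$ lying over the interior of $C$ is homotopy equivalent
to $G$. Its complement consists of $N$ disjoint connected submanifolds of
codimension $2$, so $H_2(Y,U)=\Z^N$.\\

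3) Every loop in $U$ comes, up to homotopy, from $G$, which acts on the pair
$(Y,U)$. Hence $\pi_2(Y,U)=H_2(Y,U)$, and (\ref{eq-main}) is the homotopy
sequence of this pair.

\subsection*{A note on notation}
We write $X_B$ for the vector field generated by $X\in\fg$, and $\bbT^k$ for
the group of $k$-tuples of unit complex numbers. Homology has integer
coefficients. We identify $\Z_G$ with $\pi_1(G)=H_1(G)$ by sending $\mu$ to the
loop $s\mapsto\exp(s\mu)$, $0\leq s\leq1$. A {\em closed submanifold} is one
that is closed as a subset; it need not be compact.

\section{Proof of Theorem~\ref{thm1}}

Let $M=B\times\R$ with the symplectic form $d(e^t\alpha)$. It has dimension
$2n$, and the action of $G$ on it is effective and Hamiltonian, with moment map
$\Phi(b,t)=e^t\Psi_\alpha(b)$. The image $\Phi(M)=C\smallsetminus\{0\}$ lies in
the open half-space $\{\eta\in\fg^*\mid\langle\eta,X_0\rangle>0\}$. As a map
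into this half-space $\Phi$ is proper, because $B$ is compact and positive
upper and lower bounds on $e^t\langle\Psi_\alpha(b),X_0\rangle$ give bounds
on $t$.

We use two standard facts about Hamiltonian torus actions.

\smallskip\noindent
{\bf Connectedness} \cite[\S4]{LMTW}. {\em If the moment map of a torus action
on a connected symplectic manifold is proper as a map into a convex open set,
then its fibers are connected.}

\smallskip\noindent
{\bf Local normal form} (\cite{D}; see \cite[Appendix~B]{KL}). {\em Let an
$n$-torus $G$ act effectively on a connected symplectic $2n$-manifold with
moment map $\Phi$, and let $m$ be any point. There are an integer
$0\le k\le n$, a basis $v_1,\ldots,v_n$ of $\Z_G$, and an equivariant
diffeomorphism of an invariant open set $W\ni m$ onto an open subset of
$\C^k\times\bbT^{n-k}\times\R^{n-k}$ taking $m$ to $(0,1,0)$, such that in the
dual basis of $\fg^*$
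\begin{equation}\label{eq-model}
\Phi(z,\theta,y)=\Phi(m)+(|z_1|^2,\ldots,|z_k|^2,y).
\end{equation}
Here $\exp(sv_i)$ acts by multiplying the $i$th coordinate of $(z,\theta)$ by
$e^{2\pi\sqrt{-1}s}$.}

\smallskip
We also use {\bf general position}: if $S$ is a closed submanifold of
codimension $c$ in a manifold $V$, then $\pi_i(V\smallsetminus S)\to\pi_i(V)$
is bijective for $i\leq c-2$ and onto for $i=c-1$.

Since $C$ contains no line, the $\mu_j$ span $\fg$; in particular
$N\geq n\geq 2$. Let $F_j$ be the facet with normal $\mu_j$, and put
$$
Y=M\smallsetminus\bigcup_{i<j}\Phi\inv(F_i\cap F_j),\qquad
D_j=Y\cap\Phi\inv(F_j),\qquad
U=Y\smallsetminus\bigcup_j D_j .
$$
The sets $D_j$ are invariant, pairwise disjoint and closed in $Y$, and $U$ is
the preimage of the interior of $C$. The first of our two lemmas records what
the normal form says about these sets.

\begin{lemma}\label{lem1}
With this notation:
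\begin{enumerate}
\item The inclusion $Y\subset M$ induces bijections on $\pi_0$, $\pi_1$ and
$\pi_2$.
\item For each $u\in U$ the orbit map $G\to U$, $g\mapsto g\cdot u$, is a
homotopy equivalence.
\item Each $D_j$ is a nonempty connected co-oriented submanifold of codimension
$2$. It has a small oriented normal disc $\Delta_j$ whose boundary is a loop
$s\mapsto\exp(s\mu_j)\cdot u_j$, $0\le s\le 1$, with $u_j\in U$.
\end{enumerate}
\end{lemma}

The second lemma is purely topological.

\begin{lemma}\label{lem2}
Let a torus $G$ act on a connected manifold $Y$, let $D\subset Y$ be a closed
invariant co-oriented submanifold of codimension $2$, and let
$u\in U=Y\smallsetminus D$. Suppose that the orbit map induces a surjection
$\pi_1(G)\to\pi_1(U,u)$. Then $\pi_1(U)\to\pi_1(Y)$ is onto and the Hurewicz
map $\pi_2(Y,U)\to H_2(Y,U)$ is an isomorphism. Moreover $H_2(Y,U)$ is free
abelian, with a basis given by one small normal disc for each component of $D$.
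\end{lemma}

We deduce the theorem first and prove the lemmas afterwards.

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Lemma~\ref{lem1}(1), $Y$ is connected and $\pi_i(Y)=\pi_i(B)$ for $i=1,2$.
By Lemma~\ref{lem1}(2), $\pi_2(U)=0$ and $\pi_1(U)=H_1(U)=\Z_G$. The last
identification is the same for all orbit maps, since $U$ is connected and they
are therefore homotopic. Lemma~\ref{lem2} applies to $D=\bigcup D_j$, so the
homotopy sequence of the pair $(Y,U)$ reads
$$
0\to\pi_2(B)\to\pi_2(Y,U)\xrightarrow{\ \partial\ }\pi_1(U)\to\pi_1(B)\to1,
$$
and the Hurewicz maps identify $\partial$ with the boundary map
$H_2(Y,U)\to H_1(U)$. The discs $\Delta_1,\ldots,\Delta_N$ form a basis of
$H_2(Y,U)$, and $\partial[\Delta_j]=\mu_j$ by Lemma~\ref{lem1}(3). Thus
$\partial=\varpi$, which proves (\ref{eq-main}). The $\mu_j$ span $\fg$, so the
image $\L$ of $\varpi$ has rank $n$. Hence $\Z_G/\L$ is finite, and the
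subgroup $\ker\varpi$ of $\Z^N$ is free of rank $N-n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem1}]
We begin by matching the normal form with the facets of $C$. Each level set of
(\ref{eq-model}) is a single orbit, so every orbit in $M$ is open in its fiber
of $\Phi$. The fibers are connected, so they are orbits. By properness the
continuous bijection $M/G\to C\smallsetminus\{0\}$ is a homeomorphism, and
therefore $\Phi:M\to C$ is an open map. For $m\in M$ and $W$ as in the normal
form, $\Phi(W)$ is then open both in $C$ and in
$\Phi(m)+\bigl([0,\infty)^k\times\R^{n-k}\bigr)$. So these two sets coincide
near $\Phi(m)$. It follows that exactly $k$ facets of $C$ contain $\Phi(m)$,
that their primitive inward normals are $v_1,\ldots,v_k$, and that their
preimages in $W$ are $\{z_1=0\},\ldots,\{z_k=0\}$.

\smallskip\noindent
(1) \ For $i\neq j$ the closed set $\Phi\inv(F_i\cap F_j)$ is given, near each
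of its points, by the vanishing of two complex coordinates. So it is empty or a
submanifold of codimension $4$. Remove these sets one at a time and apply
general position.

\smallskip\noindent
(2) \ At points of $U$ we have $k=0$, so $\Phi$ makes $U$ a principal
$G$-bundle over the interior of $C$. This base is convex, so the bundle is
trivial and each fiber is a deformation retract of $U$.

\smallskip\noindent
(3) \ The set $D_j$ is the preimage of
$F_j\smallsetminus\bigcup_{i\neq j}F_i$, the relative interior of $F_j$. This
relative interior is nonempty and convex, and it misses $0$ because $N\geq2$.
It is therefore homeomorphic to $D_j/G$. As $G$ is connected, $D_j$ is nonempty
and connected. Near a point of $D_j$ we have $k=1$, $v_1=\mu_j$ and
$D_j=\{z_1=0\}$. So $D_j$ is a submanifold of codimension $2$, fixed pointwise
by the circle $s\mapsto\exp(s\mu_j)$. This circle rotates the normal planes and
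thereby orients them. In one such chart take
$\Delta_j=\{(z_1,1,0)\mid |z_1|\leq\varepsilon\}$ and $u_j=(\varepsilon,1,0)$,
with $\varepsilon>0$ small.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem2}]
By general position $U$ is connected and $\pi_1(U)\to\pi_1(Y)$ is onto. For
such a pair, the relative Hurewicz theorem \cite[Theorem~4.37]{H} says that
$\pi_2(Y,U)\to H_2(Y,U)$ is onto, with kernel normally generated by the
elements $(\gamma\cdot a)\,a\inv$, where $\gamma\in\pi_1(U)$ and
$a\in\pi_2(Y,U)$.

Represent $a$ by a map $f:(\Delta,\partial\Delta,*)\to(Y,U,u)$ of a disc. By
hypothesis $\gamma$ is represented by $s\mapsto g_s\cdot u$ for a loop $g_s$ in
$G$ based at the identity. Then $f_s=g_s\cdot f$ is a homotopy from $f$ to
itself through maps $(\Delta,\partial\Delta)\to(Y,U)$, during which the base
point traverses $\gamma$. This means that $\gamma\cdot a=a$. So the kernel is
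trivial.

Finally, let $\nu$ be the normal bundle of $D$, an oriented plane bundle.
Excision to a tubular neighborhood and the Thom isomorphism
\cite[\S\S10--11]{MS} give
$$
H_2(Y,U)\cong H_2(\nu,\nu\smallsetminus D)\cong H_0(D),
$$
and an oriented normal disc is sent to the class of its center.
\end{proof}

\end{document}
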